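\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Pb}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\sP}{\mathsf P}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{Resting forager in $d$ dimensions: How long does it live?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A forager walks randomly on $\Z^d$, eats at each new site and starves after $S$ steps without food. After a meal it keeps resting with probability $p$ per step. We obtain rigorous large-$S$ asymptotics for its mean lifetime $\tau$. For $d\ge3$, $\ln\tau$ is to leading order the smaller of $S\ln(1/p)$ and $K_dS^{1-2/d}(\ln S)^{2/d}$, with $K_d$ explicit. Already at $p=0$ this disproves the predicted law $\ln\tau\propto S^{d/(d+2)}$. In every dimension a fixed $p$ multiplies the lifetime by $1+\gamma_dp/(1-p)$, where $\gamma_d$ is the escape probability of the walk. The best choice of $p$ gives $\tau\simeq5.80\,S^{3/2}/\ln S$ for $d=1$, $\tau=S^{3+o(1)}$ for $d=2$, and a gain of order $(S/\ln S)^{2/d}$ for $d\ge3$. The one-dimensional model is solved exactly for all $p$ and $S$.
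\end{abstract}
\maketitle

\section{Introduction}

An animal that eats what it finds makes its own surroundings poorer. Its survival depends on how fast it uses up the food, and on how easily it leaves the desert that it has created. The starving random walk of B\'enichou and Redner \cite{BR} is the simplest model of this situation. Each lattice site holds one morsel, and the walker dies after $S$ consecutive steps without a meal. In one dimension it visits about $2.90\sqrt S$ sites and lives about $3.27S$ steps on average.

Higher dimensions are harder because the desert has a complicated shape. In the plane, Dembo, Peres and Rosen \cite{DPR} proved that the longest waits for a new site up to time $t$ grow with exponent $1/2$. R\'egnier, Dolgushev, Redner and B\'enichou \cite{RDRB} developed a scaling theory of these waits in all dimensions. On that basis, Ref.~\cite{RDB} predicted a lifetime $\exp[\mathrm{const}\cdot S^{d/(d+2)}]$ for $d\ge3$.

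Several kinds of restraint are known to help a forager. It may eat only when nearly starved \cite{frugal}, overlook food at random \cite{myopic}, leave part of a meal \cite{partial}, or wait between long jumps on a ring \cite{KK}. Molla, Goswami and Sen \cite{MGS} let it rest with probability $p$ where it has just eaten. Their simulations in $d=1,2$ show that rest prolongs life over a range of $S$, and that the advantage fades as $S\to\infty$. They fitted three crossover scales by powers of $1/(1-p)$, and gave an approximate theory in $d=1$ that works for $p\le0.5$.

Here we treat this model rigorously for all $p$ and all $d$. We find how much a given amount of rest helps, and how much the best amount helps. For $d\ge3$ we obtain the leading term of the logarithm of the lifetime, including its constant. Its exponent is $(d-2)/d$ and not $d/(d+2)$. Section~\ref{model} defines the model. Section~\ref{results} states and derives the results, and Sec.~\ref{concl} concludes. The longer calculations are in the appendices.

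\section{Model Description}\label{model}

Let $X_t$ be simple random walk on $\Z^d$, where $t$ counts jumps. Write $\sP$ for its transition operator and $X[s,t]=\{X_s,\dots,X_t\}$. The origin is the first site visited, and $V_j$ is the number of jumps between the discovery of the $j$th site and that of the next.

After meal $j$ the forager rests for $R_j$ steps. The $R_j$ are independent of each other and of $X$, with $\Pb(R_j\ge k)=p^k$. We put $q=1-p$. Resting and jumping use energy at the same rate, and food found on the $S$th step saves the forager. The number of sites visited and the lifetime are therefore
\begin{equation}\label{def}
\eta=\min\{j:R_j+V_j>S\},\qquad T=\sum_{j\le\eta}\min(R_j+V_j,S).
\end{equation}
Their means are $N=\E\eta$ and $\tau=\E T$, and $N\le\tau\le SN$. A subscript $0$ refers to the forager that follows the same path with $p=0$, so $\eta\le\eta_0$. All these means are finite, because any run of $S+1$ jumps along a single edge is fatal.

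We will use a \emph{restart property}. Suppose that the $p=0$ forager is alive at some stopping time. Start a second one at its position, on a refilled lattice, and let it follow the same path. The second forager eats whenever the first does. Hence the first has, in conditional mean, at most $\tau_0$ steps left and at most $N_0$ meals left, counting a meal taken at that instant. Summing $\E(T_0-t)_+\le\tau_0\Pb(T_0>t)$ over $t\ge0$ gives
\begin{equation}\label{second}
\E T_0^2\le2\tau_0^2 .
\end{equation}

Let $\gamma_d$ be the probability that $X$ never returns to its start. Thus $\gamma_1=\gamma_2=0$ and $\gamma_3\simeq0.659$. Limits refer to $S\to\infty$ unless stated otherwise. The sign $\sim$ means that a ratio tends to one, and $\asymp$ that it is bounded above and below. The positive constants $c,C$ may change from line to line.

\section{Results}\label{results}

\subsection{Average lifetime $\tau$}

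We begin with $d\ge3$. Let $\omega_d$ be the volume of the unit ball and $z_d$ the first positive zero of the Bessel function $J_{d/2-1}$. Define
\begin{equation}\label{K}
\alpha=1-\frac2d,\qquad \Phi(S)=S^{\alpha}(\ln S)^{2/d},\qquad
K_d=\frac{z_d^2}{2(d-2)}\left[\frac{(d-2)^2\omega_d}{\gamma_dz_d^2}\right]^{2/d}.
\end{equation}

\begin{theorem}\label{high}
For $d\ge3$, uniformly in $p\in[0,1]$,
\begin{equation}
\ln\tau=\min\{S\ln(1/p),\,K_d\Phi(S)\}+o(\Phi(S)).
\end{equation}
The same holds for $\ln N$.
\end{theorem}

On the cubic lattice this gives $\ln\tau_0\sim K_3S^{1/3}(\ln S)^{2/3}$ with $K_3\simeq3.68$. The proof is in Sec.~\ref{inter}. In lower dimensions the values without rest are
\begin{equation}\label{low}
N_0\sim\nu_0\sqrt S,\quad\tau_0\sim\kappa S\quad(d=1),\qquad
N_0,\ \tau_0=S^{2+o(1)}\quad(d=2).
\end{equation}
The constants $\nu_0\simeq2.902$ and $\kappa\simeq3.268$ are due to Ref.~\cite{BR}. The planar exponent was obtained by a scaling argument in Ref.~\cite{RDRB}. Appendices~\ref{app1} and \ref{app2} justify Eq.~(\ref{low}).

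The next theorem measures the benefit of rest. Write $\tau_{\rm opt}=\max_p\tau$.

\begin{theorem}\label{gain}
Let $d\ge1$.

(a) If $p=p(S)$ satisfies $qS/\ln N_0\to\infty$, then $N\sim N_0$ and $\tau\sim\tau_0+pN_0/q$. In particular, for fixed $p<1$,
\begin{equation}\label{fixed}
\frac{\tau}{\tau_0}\longrightarrow1+\gamma_d\,\frac p{1-p}.
\end{equation}

(b) With $\chi_1=1$, $\chi_2=1/8$ and $\chi_d=1/4$ for $d\ge3$,
\begin{equation}\label{opt}
(\chi_d-o(1))\frac{SN_0}{\ln N_0}\le\tau_{\rm opt}\le(1+o(1))\frac{SN_0}{\ln N_0}.
\end{equation}
\end{theorem}

Equation~(\ref{fixed}) proves the merging with the $p=0$ curve that Ref.~\cite{MGS} observed in $d=1,2$. It also shows that the curves do not merge in $d\ge3$. A fixed $0<p<1$ gives a lasting advantage exactly when the walk is transient. If $p$ is adapted to $S$, the advantage is unbounded in every dimension:
\begin{equation}
\tau_{\rm opt}\sim\frac{2\nu_0S^{3/2}}{\ln S}\ \ (d=1),\qquad
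\tau_{\rm opt}=S^{3+o(1)}\ \ (d=2),\qquad
\frac{\tau_{\rm opt}}{\tau_0}\asymp\Big(\frac S{\ln S}\Big)^{2/d}\ \ (d\ge3).
\end{equation}

In one dimension the whole dependence on $p$ can be found. Put $c_{jm}=\cos[m\pi/(j+1)]$ and
\begin{equation}\label{hj}
h_j(t)=\frac2{j+1}\sum_{\substack{1\le m\le j\\ m\ \rm odd}}(1+c_{jm})\,
\frac{q\,c_{jm}^{\,t+1}-(1-c_{jm})\,p^{t+1}}{c_{jm}-p},
\end{equation}
where a term with $c_{jm}=p$ is defined by continuity. With $E_1(x)=\int_x^\infty e^{-s}ds/s$, also put
\begin{equation}\label{nu}
\rho=\sum_{k=1}^Sp^k,\qquad
\Psi(y)=\exp\Big[-2\sum_{m\ge1\ \rm odd}E_1\Big(\frac{m^2\pi^2}{2y^2}\Big)\Big],\qquad
\nu(a)=\int_0^\infty e^{-ay}\Psi(y)\,dy .
\end{equation}
The function $\Psi$ is the scaled tail of $\eta_0$ found in Ref.~\cite{BR}, and $\nu(0)=\nu_0$.

\begin{theorem}\label{line}
For $d=1$ and all $p$ and $S$,
\begin{equation}\label{exact}
\Pb(\eta>n)=\prod_{j=1}^n[1-h_j(S)],\qquad
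\tau=\sum_{j\ge1}\Pb(\eta\ge j)\sum_{t=0}^{S-1}h_j(t).
\end{equation}
Uniformly in $p\in[0,1]$, with $a=\sqrt S\,p^S$,
\begin{equation}\label{uniform}
N\sim\sqrt S\,\nu(a),\qquad \tau\sim\Big(\rho+\frac{\kappa}{\nu_0}\sqrt S\Big)\sqrt S\,\nu(a).
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{app1}. Equation~(\ref{uniform}) determines the three crossover scales of Ref.~\cite{MGS} as $p\to1$.
\begin{itemize}
\item At $S\sim x/q$ it gives $\tau/S\to(e^x-1)/x$. The lifetime therefore crosses $\tau_0$ at $S_{\rm crossing}\sim x_c/q$, where $e^{x_c}-1=\kappa x_c$. This gives $x_c\simeq2.03$, compared with the fitted value $1.64$.
\item Let $S_*=\ln(1/q)/(2q)$ and fix $\eps>0$. For $S\le(1-\eps)S_*$ we have $\tau/S\le N\le p^{-S}\le q^{-(1-\eps)/2+o(1)}$; see Eq.~(\ref{Nbounds}). If also $S\ge1/q$, then $N/N_0\to0$. For $S\ge(1+\eps)S_*$ we have $a\to0$, so $N\sim N_0$ and $\tau/S\sim\kappa+\nu_0/(q\sqrt S)$. The maximum of $\tau/S$ and the merging of $N$ with $N_0$ thus both occur at
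\begin{equation}
S_{\rm max}\sim S_{\rm merge}\sim\frac1{2(1-p)}\ln\frac1{1-p}.
\end{equation}
The fitted laws proportional to $1/(1-p)$ miss a logarithm.
\end{itemize}

\subsection{Average number of distinct sites $N$}

Rest shortens the time available for each search. The following bound controls the resulting loss without any information on the shape of the desert. Put
\begin{equation}
W=(2S+1)^{d/2},\qquad\theta=S^{-1}\ln(WSN_0).
\end{equation}

\begin{proposition}\label{compare}
For all $d$, $S$ and $p<1$, we have $\Pb(\eta<\eta_0)\le\theta/q+1/S$ and
\begin{equation}\label{Nbounds}
\Big(1-\frac\theta q-\frac1S\Big)N_0\le N\le\min(N_0,p^{-S}).
\end{equation}
\end{proposition}

The proof uses a theorem of Sa\u{g}lam \cite{Saglam}. Let $M$ be a symmetric matrix with nonnegative entries, and let $v,v'$ be nonnegative unit vectors. If $t\le k$ are positive integers of equal parity, then
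\begin{equation}\label{saglam}
\langle v,M^tv'\rangle^{1/t}\le\langle v,M^kv'\rangle^{1/k}.
\end{equation}

\emph{Proof.} Condition on the history up to meal $j$. Let $u_j(t)$ be the conditional probability that $V_j>t$, and $H_j$ that of $R_j+V_j>S$. Death is certain, so
\begin{equation}\label{certain}
\E\sum_{j\le\eta}H_j=1,\qquad \E\sum_{j\le\eta}u_j(S)=\Pb(\eta=\eta_0).
\end{equation}
Since $H_j\ge p^S$ and $\eta\le\eta_0$, the upper bound follows.

For the other bounds we may assume $q>\theta$. Let $x$ be the present position, and $A$ the set of visited sites in the cube of side $2S+1$ centered at $x$. For $0\le t\le S$ we have $u_j(t)=\langle\one_A,\sP_A^t\delta_x\rangle$, where $\sP_A$ is $\sP$ restricted to $A$. As $\|\one_A\|\le W$, Eq.~(\ref{saglam}) gives
\[
u_j(t)\le u_j(S)^{t/S}W^{1-t/S}\le\bar u_j\,e^{\theta(S-t)},\qquad\bar u_j=u_j(S)+\frac1{SN_0},
\]
for $1\le t\le S$ with $S-t$ even. The final bound also holds for $t\le0$, where it exceeds one. Since $u_j$ is nonincreasing, $u_j(S-k)\le\bar u_je^{\theta(k+1)}$ for every $k\ge0$. Hence
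\[
H_j=\sum_{k\ge0}qp^ku_j(S-k)\le\frac{q\,\bar u_j}{e^{-\theta}-p}\le\frac{q\,\bar u_j}{q-\theta}.
\]
Inserting this in Eq.~(\ref{certain}) gives $\Pb(\eta=\eta_0)\ge1-\theta/q-1/S$. On the event $\eta<\eta_0$, apply the restart property at meal $\eta+1$ of the $p=0$ forager. It gives $N_0-N\le N_0\Pb(\eta<\eta_0)$. $\square$

\subsection{Relation between $\tau$ and $N$}

Each term of Eq.~(\ref{def}) is the sum of a resting time $\min(R_j,S)$ and a moving time $\min(V_j,(S-R_j)_+)$. The event $\eta\ge j$ is independent of $R_j$. In every dimension, therefore,
\begin{equation}\label{wald}
\tau=\rho N+w,\qquad0\le w\le\tau_0,
\end{equation}
where $\rho$ is given in Eq.~(\ref{nu}) and $w$ is the mean number of jumps.

\emph{Proof of Theorem~\ref{gain}.} By Theorem~\ref{high} and Eq.~(\ref{low}), $\theta\to0$. Moreover $S\theta/\ln N_0$ tends to $4$ for $d=1$, to $2$ for $d=2$, and to $1$ for $d\ge3$.

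(a) Here $\theta/q\to0$. Proposition~\ref{compare} gives $N\sim N_0$ and $\Pb(\eta=\eta_0)\to1$. Also $\rho=(1-p^S)p/q$ with $p^S\to0$. When $\eta=\eta_0$, the number of jumps is at least $T_0-R_\eta$. For any $\eps>0$,
\[
\Pb(R_\eta>\eps S)\le N_0e^{-\eps qS}\to0.
\]
Equation~(\ref{second}) and the Cauchy--Schwarz inequality then give $w\ge(1-o(1))\tau_0-\eps S$. As $\tau_0\ge S$, we obtain $w\sim\tau_0$, which proves the first claim.

Next, $\eta_0=|X[0,T_0]|\le T_0$, and $|X[0,t]|/t\to\gamma_d$ almost surely \cite{DE}. Thus $\eta_0/T_0\to\gamma_d$ in mean square. Equation~(\ref{second}) gives $N_0/\tau_0\to\gamma_d$, and Eq.~(\ref{fixed}) follows.

(b) With $x=S\ln(1/p)$ we have $\rho\le S(1-e^{-x})/x$ and $N\le\min(N_0,e^x)$. The product of these bounds increases up to $x=\ln N_0$ and decreases afterwards. Hence $\tau\le\tau_0+SN_0/\ln N_0$ for every $p$. The term $\tau_0$ is negligible, by Eq.~(\ref{low}) for $d\le2$, and because $\tau_0\sim N_0/\gamma_d$ for $d\ge3$.

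For $d\ge2$ take $q=2\theta$. Equations~(\ref{Nbounds}) and (\ref{wald}) give $\tau\ge(1-o(1))N_0/(4\theta)$, as required. For $d=1$ take $p^S=1/(\sqrt S\ln S)$. Then $\rho\sim2S/\ln S$, and $N\sim N_0$ by Eq.~(\ref{uniform}). $\square$

\subsection{Tail of the inter-encounter time for $d\ge3$}\label{inter}

A long fast requires two things. The walk must stay in a small set, and it must have emptied that set earlier. We estimate the two costs separately. Put
\begin{equation}
g=\frac1{\gamma_d},\qquad c_d=\frac{d-2}2\,\omega_d^{2/d},\qquad\lambda_d=\frac{z_d^2}{2d}\,\omega_d^{2/d}.
\end{equation}
A large lattice ball with $n$ sites has capacity $\sim c_dn^\alpha$, and its lowest Dirichlet eigenvalue for $1-\sP$ is $\sim\lambda_dn^{-2/d}$. Write $B(x,r)$ for the Euclidean lattice ball and $B_r=B(0,r)$. The next three lemmas are proved in Appendix~\ref{app3}. In each, $\eps>0$ is arbitrary, $C$ may depend on $\eps$, and $n$ or $r$ is sufficiently large.

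\begin{lemma}\label{cover}
For every set $A$ of $n$ sites and every starting point,
\[
\Pb\big(A\subset X[0,\infty)\big)\le\exp\big[-(1-\eps)(2g/d)\,c_dn^\alpha\ln n\big].
\]
\end{lemma}

\begin{lemma}\label{range}
For all $S$, $\ \Pb(|X[1,S]|\le n)\le\exp[Cn^\alpha-(1-\eps)\lambda_dSn^{-2/d}]$.
\end{lemma}

\begin{lemma}\label{ball}
Let $x_*\in B_r$. With probability at least $\exp[-(1+\eps)\,2gc_d|B_r|^\alpha\ln r]$, the walk from the origin visits all of $B_r$ and then reaches $x_*$, within $r^C$ steps.
\end{lemma}

For a fixed shape, the covering cost is known. Li, Shi and Xu \cite{LSX} state it for a cube, and Li and Shi \cite{LS} prove its analogue for random interlacements in Lipschitz domains. The mechanism is that of entropic repulsion \cite{BDZ}. A forager's range has no prescribed shape, so we need the uniformity over all sets in Lemma~\ref{cover}. We also need the time limit in Lemma~\ref{ball}. Lemma~\ref{range} is a version of the small-range estimates of Refs.~\cite{DV,BBH}.

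\emph{Proof of Theorem~\ref{high}.} Let $X'$ be an independent walk from the origin, and put
\[
\Pi(s)=\Pb\big(X[1,s]\subset X'[0,\infty)\big),\qquad\Pi(0)=1.
\]
By time reversal, $\Pi(s)$ bounds the probability that the $s$ jumps after any given time discover nothing.

Split $\Pi(S)$ according to $n=|X[1,S]|$. By Lemma~\ref{range}, the values $n\le S/\ln^2S$ contribute at most $\exp[-cS^\alpha(\ln S)^{4/d}]$, which is negligible. For the other values, $\ln n\sim\ln S$ and $n^\alpha=o(\Phi(S))$. Condition on $X$, apply Lemma~\ref{cover} to $X'$, and then apply Lemma~\ref{range}. Each $n$ contributes at most $\exp[-(1-2\eps)I(n)+o(\Phi(S))]$, where
\begin{equation}\label{I}
I(n)=\frac{2g}d\,c_dn^\alpha\ln S+\lambda_dSn^{-2/d}.
\end{equation}
The minimum of $I$ is at $n_*=z_d^2S/[(d-2)^2g\ln S]$ and equals $K_d\Phi(S)$. Thus
\begin{equation}\label{Pi}
\Pi(S)\le\exp[-(K_d-o(1))\Phi(S)].
\end{equation}

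Let $\Lambda=\min\{S\ln(1/p),K_d\Phi(S)\}$. Since $\Phi(s)/s$ decreases for $s\ge3$, Eq.~(\ref{Pi}) gives $\Pi(s)\le C\exp[-(1-\eps)\Lambda s/S]$ for $0\le s\le S$. Also $p^k\le e^{-\Lambda k/S}$. If $T\le t$, the last meal comes after fewer than $t$ jumps. Summing over this number of jumps and over $k=\min(R_\eta,S)$ gives
\begin{equation}\label{early}
\Pb(T\le t)\le t\sum_{k=0}^Sp^k\,\Pi(S-k)\le CtS\,e^{-(1-\eps)\Lambda}.
\end{equation}
Hence $\ln\tau\ge\Lambda-o(\Phi(S))$, uniformly in $p$.

For the converse, choose $r$ with $|B_r|\sim n_*$, so that $\ln r\sim(\ln S)/d$. Smooth test functions show that the top eigenvalue $\zeta$ of $\sP_{B_r}$ is at least $1-(1+o(1))\lambda_dn_*^{-2/d}$. Let $x_*$ maximize the positive eigenfunction. From $x_*$, the walk stays in $B_r$ for $S$ steps with probability at least $\zeta^S$.

Now cut time into blocks of length $\lceil r^C\rceil+S$. By Lemma~\ref{ball} and the strong Markov property, a block contains $S$ consecutive jumps to sites visited earlier in that block with probability at least $\exp[-(1+2\eps)I(n_*)]$. These events are independent, and each is fatal. So $\ln\tau_0\le(K_d+o(1))\Phi(S)$. Finally, $N\le\tau\le SN\le S\min(\tau_0,p^{-S})$ completes the proof. $\square$

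Equation~(\ref{early}), Markov's inequality and the Borel--Cantelli lemma show in addition that $\ln T_0\sim K_d\Phi(S)$ almost surely. Let $M_t$ be the longest run of jumps without a discovery up to time $t$. Since $M_t\ge S$ exactly when $T_0\le t$, inversion gives
\begin{equation}\label{max}
M_t\sim\Big(\frac{\ln t}{K_d}\Big)^{d/(d-2)}\Big(\frac{\alpha}{\ln\ln t}\Big)^{2/(d-2)}\qquad\text{almost surely.}
\end{equation}
This is the transient counterpart of the planar theorem of Ref.~\cite{DPR}. It replaces the growth $(\ln t)^{1+2/d}$ predicted in Ref.~\cite{RDB}.

The disagreement has a simple source. References~\cite{RDRB,RDB} give an emptied ball of radius $r$ a probability $\exp(-cr^d)$, as for independent traps. The true cost is of order $r^{d-2}\ln r$, in line with the radius $(\ln t)^{1/(d-2)+o(1)}$ of the largest covered ball \cite{ER}. The two laws are hard to separate at small $S$. In $d=3$ the local exponent of $\Phi$ is $1/3+2/(3\ln S)$. For $12\le S\le22$, the range of the lifetime distributions shown in Ref.~\cite{RDB}, it runs from $0.60$ to $0.55$, close to the predicted $3/5$.

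\section{Conclusions}\label{concl}

Rest adds time to every meal. It costs a negligible fraction of the meals as long as a typical rest is much shorter than $S/\ln N_0$. This gives the gain in Eq.~(\ref{fixed}) and an optimal lifetime of order $SN_0/\ln N_0$ in every dimension. In one dimension a single formula covers all $p$, and nothing singular happens at $p=0.5$. For $d\ge3$ the lifetime is set by a balance between the capacity of an emptied region and its lowest eigenvalue.

Two questions remain open. For $d\ge2$ we have determined $\tau_{\rm opt}/N_0$ only up to the bounded factor in Eq.~(\ref{opt}). In $d=2$ we have not determined the corrections hidden in $S^{2+o(1)}$.

\appendix

\section{Detailed Calculations for $d=1$}\label{app1}

At meal $j$ the forager is at one end of an interval of $j$ empty sites. The $V_j$ are therefore independent. Expanding in the sine eigenvectors of the interval gives
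\begin{equation}\label{uj}
u_j(t)=\Pb(V_j>t)=\frac2{j+1}\sum_{m\le j,\ m\ \rm odd}(1+c_{jm})\,c_{jm}^{\,t}.
\end{equation}
Conditioning on the rest gives
\begin{equation}\label{conv}
\Pb(R_j+V_j>t)=p^t+\sum_{s=1}^tqp^{t-s}u_j(s).
\end{equation}
Summing the geometric series, and using $u_j(0)=1$, shows that this equals $h_j(t)$. Equation~(\ref{exact}) now follows from independence.

We need three facts about $u_j$. First, $u_j(t)$ increases with $j$. Second, $u_j(t)\le C/\sqrt t$, by comparison with a half line. Third, if $j/\sqrt S\to y>0$ and $t/S\to s>0$, then
\begin{equation}\label{scal}
\sqrt S\,u_j(t)\to\psi(y,s)=\frac4y\sum_{m\ \rm odd}e^{-m^2\pi^2s/(2y^2)}.
\end{equation}
This follows from Eq.~(\ref{uj}) by dominated convergence, using $\cos x\le e^{-x^2/2}$ on $[0,\pi/2]$. The modes with $c_{jm}$ near $-1$ drop out because of the factor $1+c_{jm}$.

Note that $\exp[-\int_0^y\psi(y',1)dy']=\Psi(y)$. The first and third facts give $\Pb(\eta_0>y\sqrt S)\le Ce^{-cy}$, which justifies the limits under the integrals below. For $p=0$, Eq.~(\ref{exact}) now gives Eq.~(\ref{low}), with $\kappa=\int_0^\infty\Psi(y)\int_0^1\psi(y,s)\,ds\,dy$.

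To prove Eq.~(\ref{uniform}), it suffices to treat sequences $p(S)$ along which $a$ and $qS/\ln S$ converge in $[0,\infty]$. In Eq.~(\ref{conv}) the weights $qp^{S-s}$ increase with $s$ and have sum at most one, while $s^{-1/2}$ decreases. Chebyshev's sum inequality gives
\begin{equation}\label{sand}
p^S\le h_j(S)\le p^S+C/\sqrt S .
\end{equation}
If $a\to\infty$, this yields $N\sim p^{-S}\sim\sqrt S\nu(a)$.

If $a$ stays bounded, then $p^{\eps S}\to0$ for each $\eps>0$. By the same sum inequality, the terms $s\le(1-\eps)S$ in Eq.~(\ref{conv}) contribute $o(S^{-1/2})$. In the other terms, whose weights have sum tending to one, $u_j(s)$ lies between $u_j(S)$ and $u_j(\lfloor(1-\eps)S\rfloor)$. Thus $\sqrt S\,h_j(S)-a\to\psi(y,1)$. By Eqs.~(\ref{exact}) and (\ref{sand}), $\Pb(\eta>y\sqrt S)\sim e^{-ay}\Psi(y)$. Integration over $y$ gives $N\sim\sqrt S\nu(a)$.

It remains to treat $\tau$. If $qS/\ln S\to\infty$, the claim is Theorem~\ref{gain}(a), whose proof used only the case $p=0$ of this appendix. Otherwise $\rho\ge cS/\ln S$, while $w\le N\sup_j\E\min(V_j,S)\le C\sqrt S\,N$. Then $\tau\sim\rho N$ by Eq.~(\ref{wald}), which again agrees with Eq.~(\ref{uniform}). $\square$

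\section{Detailed Calculations for $d=2$}\label{app2}

We use two almost sure statements, Theorems 1.1 and 1.4 of Ref.~\cite{DPR}. The largest disc covered by time $t$ has radius $t^{1/4+o(1)}$. The wait $V(t)$ for the first new site after time $t$ satisfies $\limsup\ln V(t)/\ln t=1/2$.

The second statement gives $T_0\ge S^{2-o(1)}$ almost surely. Since $|X[0,t]|\sim\pi t/\ln t$ in probability \cite{DE}, we get $\tau_0\ge N_0\ge S^{2-o(1)}$.

For the upper bound take $t=\lceil S^{2+\eps}\rceil$. With probability at least $1/2$, by time $t$ the walk has covered a disc of radius $S^{1/2+\eps/5}$ and has stayed within distance $C\sqrt t$ of its start. In the next $t$ steps it hits the center of that disc with probability at least $c/\ln t$. Indeed, the mean number of visits to the center is at least $c$, and at most $C\ln t$ given one visit. From the center it stays in the disc for $S$ steps with probability tending to one. Repeating this in independent blocks of length $2t+S$ gives $\tau_0\le Ct\ln t$. $\square$

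\section{Detailed Calculations for $d\ge3$}\label{app3}

Let $\cE(f)=(2d)^{-1}\sum_{\{x,y\}}[f(x)-f(y)]^2$, summed over edges. This is the quadratic form of $1-\sP$. We use the following standard facts \cite{Lawler,LL}: the local central limit theorem, the Harnack inequality, the bound $C|x|^{2-d}$ on the probability of hitting $x$, the bound $Cs^{1-d}$ on the probability that a walk from $0$ leaves $B_s$ at a given site, and
\[
\mathrm{cap}(B_r)=\sum_{x\in B_r}\Pb_x(\text{no return to }B_r)\sim c_d|B_r|^\alpha .
\]
Since $\eps$ is arbitrary, it is enough to prove each lemma for small $\eps$ and with $O(\eps)$ in place of $\eps$.

\subsection{Two isoperimetric inequalities}

For each $\eps>0$ there is $\beta$ such that, for large $n$ and $b=\beta n^{-2/d}$,
\begin{align}
\cE(f)+b\sum_{x\in A}(1-f(x))^2&\ge(1-\eps)c_dn^\alpha
&&\text{if }|A|=n\text{ and }f\to0\text{ at infinity},\label{iso1}\\
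\cE(f)+b\sum_{x\notin A}f(x)^2&\ge(1-\eps)\lambda_dn^{-2/d}\|f\|^2
&&\text{if }|A|\le n\text{ and }f\in\ell^2.\label{iso2}
\end{align}
We deduce them from two classical inequalities in $\mathbb R^d$ \cite{PS}. If $F$ vanishes at infinity and $F\ge1$ on a set of volume $v$, then $\int|\nabla F|^2\ge2dc_dv^\alpha$. If $F$ vanishes outside a set of volume $v$, then $\int|\nabla F|^2\ge2d\lambda_dv^{-2/d}\int F^2$.

Let $F$ be the multilinear interpolation of $f$. Put $\bar f(y)=f(\lfloor y\rfloor)$ and $\bar A=A+[0,1)^d$. In a unit cube, each partial derivative of $F$ is a convex combination of the parallel edge differences. Hence
\[
\int|\nabla F|^2\le2d\,\cE(f),\qquad\|F-\bar f\|^2\le C\cE(f).
\]
Fix a small $\delta>0$, and then take $\beta$ and $n$ large.

For Eq.~(\ref{iso1}) we may assume that the left side is at most $c_dn^\alpha$. Then $\int_{\bar A}(1-F)^2\le2c_dn/\beta+Cn^\alpha\le\delta^3n$. So $F\ge1-\delta$ on a volume of at least $(1-\delta)n$, and $\cE(f)\ge(1-\delta)^{2+\alpha}c_dn^\alpha$.

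For Eq.~(\ref{iso2}) we may assume that $\|f\|=1$ and that the left side is at most $\lambda_dn^{-2/d}$. Then $\|F\one_{\bar A^c}\|\le\delta^2$ and $\|F\one_{\bar A}\|\ge1-\delta$. The function $(|F|-\delta/\sqrt n)_+$ has norm at least $1-2\delta$ and vanishes outside a volume $(1+\delta^2)n$. Thus $\cE(f)\ge(1-2\delta)^2(1+\delta^2)^{-2/d}\lambda_dn^{-2/d}$.

\subsection{Proof of Lemma~\ref{cover}}

Let $\ell_x$ be the total number of visits to $x$, and put
\[
m_*=(1-2\eps)\frac2d\ln n,\qquad\ell_*=(1-\eps)^2gm_*,\qquad\delta=\frac{\eps c_d}\beta .
\]
Let $G$ be the event that at most $\delta n$ sites of $A$ have $\ell_x<\ell_*$. We show that $G$ has the stated cost, and that covering $A$ without $G$ costs much more. This division follows Ref.~\cite{BDZ}.

\emph{Step 1.} Put $f(x)=1-\E_x(1+b)^{-\sum_{y\in A}\ell_y}$. Then $0\le f\le1$, and $f$ vanishes at infinity. A first-step analysis gives
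\[
(1-\sP)f=U,\qquad U=b(1-f)\one_A,\qquad0\le U\le b.
\]
Thus $f$ is the Green potential of $U$, and $\cE(f)=\langle f,U\rangle$. By Eq.~(\ref{iso1}),
\[
\sum_xU(x)=\cE(f)+b\sum_A(1-f)^2\ge(1-\eps)c_dn^\alpha .
\]
Since $\sP(f+\eps)\le(f+\eps)e^{-U/(1+\eps)}$, the process $(f(X_t)+\eps)\exp[\sum_{s<t}U(X_s)/(1+\eps)]$ is a supermartingale. Hence $\E\exp[\sum_xU(x)\ell_x/(1+\eps)]\le2/\eps$. On $G$ we have $\sum_xU(x)\ell_x\ge\ell_*(1-2\eps)c_dn^\alpha$. Therefore
\begin{equation}\label{G}
\Pb(G)\le\frac2\eps\exp\Big[-\frac{1-2\eps}{1+\eps}\,\ell_*c_dn^\alpha\Big].
\end{equation}

\emph{Step 2.} Fix a large integer $L$ and split $A$ into residue classes modulo $5L$ in each coordinate. If $G$ fails, some class contains at least $\delta'n$ sites with $\ell_x<\ell_*$, where $\delta'=\delta/(5L)^d$. Fix a class. The balls $B(x,2L)$ around its sites are disjoint. Discard the site, if any, whose ball contains the starting point.

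An excursion at $x$ begins when the walk enters $B(x,L)$ and ends when it next leaves $B(x,2L)$. There are finitely many excursions. Condition on the pieces of the path outside all excursions of the class, including their endpoints. The excursions are then independent walks, each conditioned on its exit site. In particular the $\ell_x$ are conditionally independent.

By the Harnack inequality, excursion $i$ at $x$ hits $x$ with conditional probability $s_i\le CL^{2-d}$. Given a hit, its number of visits to $x$ is geometric and independent of the exit site. The mean $g_L$ of this number increases to $g$ as $L\to\infty$. Choose $L$ so that $g_L\ge(1-\eps)g$ and $1-s_i\ge e^{-(1+\eps)s_i}$. Put $m_x=\sum_is_i$. Call $x$ \emph{light} if $m_x\le m_*$, and \emph{heavy} otherwise.

A light site is missed with conditional probability at least $e^{-(1+\eps)m_*}\ge n^{-2(1-\eps)/d}$. If there are at least $\delta'n/3$ light sites, then $A$ is covered with conditional probability at most $\exp(-cn^{\alpha+2\eps/d})$.

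At a heavy site, $\ell_x$ has conditional mean $g_Lm_x$ and variance at most $2g^2m_x$. By Chebyshev's inequality, $\ell_x<\ell_*$ has conditional probability at most $C/\ln n$. The probability that this occurs at $\delta'n/3$ or more heavy sites is at most $2^n(C/\ln n)^{\delta'n/3}\le e^{-n}$.

If $G$ fails, one of these two cases occurs in some class. So the probability that $A$ is covered and $G$ fails is at most $C\exp(-cn^{\alpha+2\eps/d})$. This is negligible compared with the bound (\ref{G}). $\square$

\subsection{Proof of Lemma~\ref{range}}

Put $m=\lceil n^{2/d}\rceil$ and $t=Lm$, where $L$ is a large integer independent of $n$. Fix any starting point $x$ and any set $A$ with $|A|\le n$. We show that a block of $t$ steps is very likely to visit of order $m$ sites outside $A$.

Let $Y$ be the number of $s\in[1,t]$ with $X_s\notin A$. Let $D$ be multiplication by $(1+b\one_{A^c})^{-1/2}$, and $Q=D\sP D$. For $f\in\ell^2$,
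\[
\|f\|^2-\langle f,Qf\rangle=\cE(Df)+b\sum_{A^c}(Df)^2 .
\]
As $Q$ is symmetric with nonnegative entries, Eq.~(\ref{iso2}) gives $\|Q\|\le1-(1-2\eps)\lambda_dn^{-2/d}$.

If $Y\le m$, then $X_s\in A$ for at least $m$ of the times $s\in(t-2m,t]$. For each such $s$,
\[
\E_x\big[(1+b)^{-Y}\one_A(X_s)\big]\le\langle\sP^m\delta_x,Q^{s-m}\one_A\rangle\le C\|Q\|^{(L-3)m}.
\]
Here we used $\|\sP^m\delta_x\|^2\le Cm^{-d/2}\le C/n$ and $\|\one_A\|^2\le n$. Summing over $s$ and using $(1+b)^m\le e^{2\beta}$ gives, for $L$ large enough,
\[
\Pb_x(Y\le m)\le Ce^{2\beta}e^{-(1-2\eps)\lambda_d(L-3)}\le\tfrac13e^{-(1-3\eps)\lambda_dL}.
\]

Let $Z$ count the $s\in[1,t]$ for which the site $X_s$ is visited more than $k$ times in the block. Such a site has at least $k/2$ visits before $s$, or at least $k/2$ after $s$. So $\E Z\le2t(1-\gamma_d)^{k/2}$. Choose $k$, independent of $n$, with $\Pb(Z\ge m/2)\le\frac13e^{-\lambda_dL}$.

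When $Y>m$ and $Z<m/2$, the block visits at least $m/(2k)$ sites outside $A$. For a large constant $M$, therefore,
\[
\E_x\exp\big[-M|X[1,t]\setminus A|/m\big]\le e^{-(1-3\eps)\lambda_dL}.
\]
Apply this to $\lfloor S/t\rfloor$ successive blocks, taking for $A$ the range so far, as long as it has at most $n$ sites. This gives
\[
\Pb(|X[1,S]|\le n)\le\exp\big[Mn/m-(1-3\eps)\lambda_d(S/m-L)\big].
\]
Since $n/m\le n^\alpha$ and $m\sim n^{2/d}$, the lemma follows. $\square$

\subsection{Proof of Lemma~\ref{ball}}

As in Ref.~\cite{LS}, we change the measure so that few sites are missed, and then visit those separately. Put $B=B_{(1+\eps)r}$ and $n=|B|$. For $x,y\in B$, let $J(x,y)$ be the probability that the walk from $x$ first returns to $B$ at $y$, and does so within $n^5$ steps. Path reversal shows that $J$ is symmetric. Put $\mu(x)=\sum_yJ(x,y)\in(0,1]$. A visit to $B$ after time $n^5$ has probability at most $Cn\sum_{t>n^5}t^{-d/2}\le Cn^{-3/2}$. Hence
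\begin{equation}\label{mu}
\sum_B(1-\mu)=\mathrm{cap}(B)+o(1)\sim c_dn^\alpha,\qquad\sum_B\mu\sim n.
\end{equation}
Let $Y_i$ be the stationary reversible chain on $B$ with transition probabilities $J(x,y)/\mu(x)$.

\emph{Step 1: the chain misses few sites.} Let $\cE_B$ be $\cE$ restricted to the edges in $B$, and $f_B$ the average of $f$ over $B$. We have the Poincar\'e inequality $\sum_B(f-f_B)^2\le Cr^2\cE_B(f)$. To see it, join each pair of sites by changing one coordinate at a time, starting with those whose absolute value decreases. These paths stay in $B$, have length at most $Cr$, and use each edge at most $Cr^{d+1}$ times.

Suppose $x\in B_r$ and $f(x)=0$. For an integer $s\in[\eps r/4,\eps r/2]$, let $\sigma_s$ be the exit distribution of $B(x,s)$ from $x$. Let $G_s$ be the Green function of that ball with pole $x$. Then $(1-\sP)G_s=\delta_x-\sigma_s$ and $\cE(G_s)=G_s(x)\le g$. The Cauchy--Schwarz inequality gives $\langle\sigma_s,f\rangle^2\le g\cE_B(f)$.

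The average $\sigma$ of the $\sigma_s$ obeys the same bound, and is at most $Cr^{-d}$ at each site. By the Poincar\'e inequality, $(\langle\sigma,f\rangle-f_B)^2\le Cr^{2-d}\cE_B(f)$. Consequently
\[
\sum_B\mu f^2\le nf_B^2+Cr^2\cE_B(f)\le(g+o(1))\,n\,\cE_B(f).
\]
Also $\cE_B(f)\le\frac12\sum_{y,y'}J(y,y')[f(y)-f(y')]^2$, since $J\ge1/(2d)$ on edges. The chain killed at $x$ thus has top eigenvalue at most $1-(1-o(1))/(gn)$, uniformly in $x\in B_r$.

Take $k=\lceil2(1+\eps)gn\ln r\rceil$. In $k$ steps the chain misses each $x\in B_r$ with probability at most $r^{-2-2\eps+o(1)}$. With probability tending to one, it misses at most $r^{d-2-\eps}$ sites of $B_r$.

\emph{Step 2: the cost of following the chain.} Start the walk from the law of $Y_0$. Consider the probability that its first $k$ returns to $B$ follow a given sequence, each within $n^5$ steps. It equals the probability of that sequence for the chain, multiplied by $e^{-\Sigma}$, where $\Sigma=\sum_{i<k}\ln[1/\mu(Y_i)]\ge0$. By $\mu\ln(1/\mu)\le1-\mu$ and Eq.~(\ref{mu}),
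\[
\E\Sigma\le(1+o(1))\,2(1+\eps)gc_dn^\alpha\ln r .
\]
Markov's inequality gives $\Sigma\le(1+\eps)\E\Sigma$ with probability at least $\eps/(1+\eps)$. So there is a site $x_0\in B$ from which, with probability at least $(\eps/3)e^{-(1+\eps)\E\Sigma}$, the walk makes these $k$ returns and misses at most $r^{d-2-\eps}$ sites of $B_r$.

From any site of $B$, the walk reaches any other within $Cr^2$ steps with probability at least $cr^{-d}$. Let it go to $x_0$, make the returns just described, visit the missed sites in turn, and go to $x_*$. The extra moves cost a factor of at least $\exp(-Cr^{d-2-\eps}\ln r)$, which does not affect the leading order. The total time is at most $r^C$. $\square$

\end{document}
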